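\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\pout}{p_{\mathrm{out}}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\title{Frog models with heavy-tailed jumps in the whole supercritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
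We consider the frog model on $\Z^d$, $d\ge2$, in which each particle, once
woken, performs for a finite time a symmetric random walk with step law
comparable to $|x|^{-d-\alpha}$. Angel, Hermon and Shi showed that, for large
lifespans, a positive fraction of a torus of side $L$ is activated in time
$(\log L)^{\Delta+o(1)}$ if $\alpha<d$, and in time $O(L)$ if $\alpha\ge d$.
We prove their conjecture that these bounds hold in the whole supercritical
phase. The proof is a dynamic renormalization which uses no lattice symmetry
other than $x\mapsto-x$, the shape of the blocks being provided by Brouwer's
theorem. When $\alpha=d$ we show that the activation time lies between two
powers of the distance, with exponents in $(0,1)$. The single growth exponent
which was conjectured in this case exists, and is identified, when the step
law is asymptotic to a multiple of $\|x\|^{-2d}$. It does not exist in general.
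\end{abstract}
\maketitle

\section{Introduction}
Several models of epidemics are built from random walks which set one another
in motion. In the frog model each site of $\Z^d$ initially holds some sleeping
particles. Those at the origin are woken at time $0$, and every awake particle
performs a random walk and wakes the particles at the sites which it visits.
When the walks are simple and never stop, the visited set grows linearly and
has a limit shape (see \cite{AMP1} and \cite{RS}). When the particles are
mortal, there is a phase transition between extinction and survival (see
\cite{AMP2}, and \cite{ADHS} for recent results). The speed of the epidemic is
then harder to study, especially just above the critical point.

Following a conjecture of Benjamini, Angel, Hermon and Shi \cite{AHS}
considered mortal particles with heavy-tailed steps. Here is their model. Write
$|\cdot|$ for the sup norm, $\|\cdot\|$ for the Euclidean norm, and
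$B_n=\{x\in\Z^d:|x|\le n\}$. Let $\alpha>0$ and let $Q$ be a probability
distribution on $\Z^d$ such that
\begin{equation}\label{Q}
Q(x)=Q(-x)\quad\text{and}\quad
C_0^{-1}|x|^{-d-\alpha}\le Q(x)\le C_0|x|^{-d-\alpha}\qquad\text{for }x\ne0 .
\end{equation}
The initial numbers of particles are independent Poisson variables with mean
$\lambda$. An awake particle makes steps with law $Q$ and dies at age $\ell$.
Its total number of steps $N$ is equal to the integer $\ell\ge1$ in discrete
time, and is Poisson with mean $\ell>0$ in continuous time. The
\emph{activation time} $\tau(x)$ is the first time at which an awake particle
visits $x$.

It is convenient to choose all the trajectories in advance. We identify a
particle with a finite path $\gamma=(\gamma_0,\dots,\gamma_j)$. We say that it
is \emph{based} at $\gamma_0$, and that its \emph{radius} is
$\max_i|\gamma_i-\gamma_0|$. The particles form a Poisson process
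$\omega_\lambda$ with intensity $\lambda\nu$, where
$$\nu(\gamma)=\pp\{N=j\}\prod_{i=1}^jQ(\gamma_i-\gamma_{i-1}).$$
We couple these processes so that $\lambda\mapsto\omega_\lambda$ is increasing
with independent increments. The set of particles of $\omega_\lambda$ with
radius at most $s$ is denoted by $\omega_\lambda^s$. Each particle carries an
\emph{arrow} from its base to each of its sites. A \emph{chain} is a directed
path of arrows, possibly of length $0$, and it is \emph{within} $Z$ if all its
particles are based in $Z$. Let $\Out(S)$ be the set of endpoints of the chains
starting in $S$, and $\In(S)$ the set of starting points of the chains ending
in $S$. Then $\tau(x)<\infty$ if and only if $x\in\Out(0)$ (we put
$\tau(0)=0$). If the shortest chain from $0$ to $x$ has $j$ arrows, then
$\tau(x)\le\ell j$, and in discrete time $\tau(x)\ge j$. Set
$$\pout=\pp\{|\Out(0)|=\infty\},\qquad \pin=\pp\{|\In(0)|=\infty\},\qquad
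\lambda_c=\inf\{\lambda:\pout>0\}.$$
The model is \emph{supercritical} if $\lambda>\lambda_c$.

The following is proved in \cite{AHS} for $d\ge2$, discrete time and $\ell$
large enough. Run the model on the torus of side $L$, with an extra
\emph{planted} particle at the origin whose lifespan tends to infinity with
$L$. Then, with probability tending to one, a positive fraction of the torus is
activated by time $CL$ if $\alpha\ge d$, and by time $(\log L)^{\Delta+\ep}$ if
$\alpha<d$, where $1/\Delta=\log_2(2d/(d+\alpha))$. Matching lower bounds are
given there for $\alpha\neq d$. The authors make two conjectures. The first one
\cite[Conjecture 2.2]{AHS} is that the upper bounds hold as soon as the
lifespan exceeds its critical value. The second one
\cite[Conjecture 2.6]{AHS} concerns $\alpha=d$, where only the linear upper
bound was known. It asserts that there is $\theta\in(0,1)$ such that $\tau(x)$
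is at least of order $|x|^\theta$ and, in the supercritical case, a positive
fraction of $B_L$ is activated in a time of order $L^\theta$.

Both conjectures are modelled on long-range percolation. There the
polylogarithmic regime is due to Biskup \cite{Bi}, the polynomial one to Ding
and Sly \cite{DS} and B\"aumler \cite{Ba1}, and renormalization up to the
critical point to Berger \cite{Be} and B\"aumler \cite{Ba3}. Our arrows,
however, are directed and dependent, so that two chains which meet need not
belong to a common cluster. The natural tool is then the dynamic
renormalization of Grimmett and Marstrand \cite{GM}, from which we take the use
of seeds, sprinkling and steering. Their steering relies on reflections and
rotations of the lattice, and \eqref{Q} does not provide these. Substitutes
were found by Bezuidenhout and Gray \cite{BG} for finite range spin systems, and
by Martineau and Tassion \cite{MT} for percolation on abelian Cayley graphs. As
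in \cite{MT}, we adapt the shape of the blocks by a continuity argument. We
need to steer in all $d$ directions, and for this we apply Brouwer's theorem on
a compact family of ellipsoids and cylinders.

In Section 2 we develop this method and prove the first conjecture, for all
$\alpha>0$ and $d\ge2$ (see Theorem \ref{main} and Corollary \ref{torus}). For
$\alpha=d$ we obtain $L^b$, with $b<1$, in place of $CL$.

The last section deals with the second conjecture. We prove a polynomial lower
bound for every $Q$. When $\|x\|^{2d}Q(x)$ converges, we show that
$\tau(x)=|x|^{\theta+o(1)}$ and we identify $\theta$ (Theorem \ref{crit}).
Under \eqref{Q} alone no exponent need exist, so the conjecture is false as
stated (Example \ref{ex}). We do not know how to replace the factor
$|x|^{o(1)}$ by a constant, and our upper bounds cover neither $d=1$ nor
$\lambda=\lambda_c$.

\section{Renormalization method}
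Our aim is to show that a supercritical model contains a dense network of sites
which can all activate one another. Throughout this section $d\ge2$, and time
may be discrete or continuous.

\subsection{Some tools}
Positive constants $C,c$ may change from line to line, and may depend on the
model and on the parameters which have been fixed. We write $\psi(k)$ for any
bound of the form $C\exp(-k^c)$. Up to translation, the families of particles
based at the different sites are i.i.d. So the model is ergodic, and increasing
events are positively correlated (Harris' inequality). A particle of radius at
least $r$ makes a step of length at least $r/N$, whence
\begin{equation}\label{tail}
\nu\{\gamma:\gamma_0=0,\ \gamma\text{ has radius}\ge r\}
\le C\,\E[N^{1+\alpha}]\,r^{-\alpha}\le Cr^{-\alpha}.
\end{equation}

Let $(\xi_x)_{x\in S}$ be finitely many variables with values in $[0,1]$.
Suppose that they have range of dependence $r$, in the sense that variables at
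mutual distances larger than $r$ are independent. Hoeffding's lemma in each
residue class modulo $r+1$, together with H\"older's inequality, gives
\begin{equation}\label{conc}
\pp\Big\{\Big|\sum_{x\in S}(\xi_x-\E\xi_x)\Big|\ge\ep|S|\Big\}
\le2\exp\big(-2\ep^2|S|/(r+1)^d\big).
\end{equation}

We shall use bond percolation on $\Z^d$ with parameter $3/4$. It percolates in
half-planes and has a unique infinite cluster $\kC$. The probability that the
cluster of $0$ is finite and leaves $B_r$ is at most $Ce^{-cr}$ (see
\cite[Chapters 8 and 11]{G}). By \cite[Theorem 1.1]{AP}, the probability that
$0$ and $u$ are connected, but not by a path of length at most $C|u|$, is at
most $Ce^{-c|u|}$. It follows that for finite $S$ and $n\ge1$,
\begin{gather}
\pp\{|S\cap\kC|\le c|S|\}\le\psi(|S|),\label{P1}\\
\pp\{\text{any two sites of $\kC\cap B_n$ are joined by an open path of length}
\le Cn\}\ge1-\psi(n).\label{P2}
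\end{gather}
For \eqref{P1}, replace $\{u\in\kC\}$ by the event that the cluster of $u$
leaves $u+B_r$, with $r=\lceil|S|^{1/2d}\rceil$, and use \eqref{conc}. For
\eqref{P2}, pass through a site of $\kC$ in $B_{3n}\setminus B_{2n}$.

We also need critical long-range percolation with parameter $\beta>0$. In this
graph on $\Z^d$, two sites $u,v$ are joined if $|u-v|=1$. If $|u-v|\ge2$, they
are joined independently with probability
\begin{equation}\label{LRP}
1-e^{-\beta J(u-v)},\qquad\text{where}\quad
J(u)=\int_{[0,1)^d}\int_{u+[0,1)^d}\frac{dx\,dy}{\|x-y\|^{2d}}.
\end{equation}
B\"aumler proved the following (\cite[Theorems 1.1 and 1.2]{Ba1} and
\cite{Ba2}). There is $\theta(\beta)\in(0,1)$ such that the graph distance from
$0$ to $u$ divided by $\|u\|^{\theta(\beta)}$, and the diameter of the graph
induced on $\{0,\dots,k\}^d$ divided by $k^{\theta(\beta)}$, are tight in
$(0,\infty)$. The function $\theta$ is continuous, decreasing, and tends to $0$
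at infinity. Note that the distances from a given site keep the same law if the
two orientations of each edge are sampled independently, because a breadth
first search examines each pair in at most one direction.

The next lemma is our form of sprinkling.

\begin{lem}\label{sprinkle}
Consider a Poisson process of particles with any intensity, and let $p$ be the
probability that there is no chain from $S$ to $T$ within $Z$. Let $F$ be
either the set of particles based in $S$ or the set of particles which meet
$T$. If the intensity on $F$ is multiplied by $\sigma\in(0,1]$, then this
probability becomes at most $p^\sigma$.
\end{lem}

\begin{proof}
If a chain exists, then there is one which uses at most one particle of $F$. In
the first case start from the last visit to $S$, and in the second case stop
with the first particle which meets $T$. So, given the particles outside $F$,
the conditional probability that there is no chain is $e^{-W}$. Here $W$ is the
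intensity of the set of particles of $F$ which would complete a chain, and
$W=\infty$ if a chain is already present. Finally
$\E e^{-\sigma W}\le(\E e^{-W})^\sigma$ by Jensen's inequality.
\end{proof}

\subsection{A finite size criterion}
Put $\kappa=1/(2\sqrt d)$. Mark each site with probability $\pi$, independently
of the other sites and of the particles. Given a density $\mu$, an integer $m$,
a $d\times d$ matrix $\Phi$ and a unit vector $v$, let $E(\Phi,v)$ be the
following event: $\omega_\mu$ contains a chain within $\{x:\|\Phi x\|<2\}$ from
$B_m$ to a marked site $y$ such that $\|\Phi y-v\|<\kappa$.

\begin{prop}\label{criterion}
Let $\mu>\lambda_c$ and $\eta\in(0,1)$. There is $m\ge1$ such that, for every
$\pi>0$, one can find an invertible matrix $\Phi$ and a finite set $V$ of unit
vectors with
\begin{gather}
\pp\{E(\Phi,v)\}>1-\eta\quad\text{for all }v\in V,\label{likely}\\
\max_{v\in V}\langle w,v\rangle\ge\|w\|/\sqrt d\quad\text{for all }w\in\R^d.
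\label{span}
\end{gather}
\end{prop}

\begin{proof}
Let $\kD$ be the compact convex set of symmetric positive semidefinite matrices
with trace $1$. The largest eigenvalue of any $A\in\kD$ lies in $[1/d,1]$. We
first find $n$ such that
\begin{equation}\label{cover}
\text{for every $A\in\kD$ there is a unit vector $v$ with }
\pp\{E(A/n,v)\}>1-\eta .
\end{equation}
Fix a $\kappa/2$-net of the unit sphere, with $j_*$ points say, and put
$\eta_0=\eta^{j_*}/4$. Fix $\mu_0\in(\lambda_c,\mu)$. By ergodicity we can
choose $m$ so that $\Out(B_m)$ is infinite in $\omega_{\mu_0}$ with probability
greater than $1-\eta_0$.

For $A\in\kD$ and $n$ large, set
$$\Omega=\{x\in\Z^d:\|Ax\|\le n\},\qquad
\Omega'=\{x\in\Z^d:n<\|Ax\|<(1+\kappa/2)n\}.$$
These sets may be infinite, and $\Omega$ contains all sites with $\|x\|\le n$.
For $x\in\Omega$, let $r(x)$ be the Euclidean distance from $x$ to
$\Z^d\setminus\Omega$. By moving along a top eigenvector of $A$ one sees that
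$1\le r(x)\le3dn$. We claim that, uniformly in $A$ and in large $n$,
\begin{equation}\label{shell}
Q(\Omega'-x)\ge c\,r(x)^{-\alpha}\quad\text{for all }x\in\Omega .
\end{equation}
Indeed, choose $z\in\R^d$ with $\|Az\|=n$ and $\|z-x\|\le r(x)$. Put
$h=\max(\kappa r(x)/(6d),4\sqrt d)$, so that $h\le\kappa n/2$. By convexity,
and since $\|A\|\le1$, one open half of the ball with centre $z$ and radius $h$
lies in $\{n<\|A\,\cdot\|<(1+\kappa/2)n\}$. This half-ball contains at least
$c\,r(x)^d$ sites, all at distance at most $Cr(x)$ from $x$. So \eqref{shell}
follows from \eqref{Q}.

Let $K$ be the set of sites which are reached from $B_m$ by using only the
particles of $\omega_{\mu_0}$ contained in $\Omega$, and let
$W=\sum_{x\in K}Q(\Omega'-x)$. Consider constants $M$ and $R\ge m$, and take
$n\ge R\sqrt d$. If $W\le M$, then $K$ is finite by \eqref{shell}. In this
case, by \eqref{tail} and \eqref{shell}, the conditional probability given $K$
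that no particle based in $K$ leaves $\Omega$ is at least $e^{-CM}$. When none
leaves, $\Out(B_m)=K$ in $\omega_{\mu_0}$. Hence
\begin{equation}\label{e1}
\pp\{W\le M,\ K\not\subset B_R\}\le e^{CM}\,
\pp\{\text{in $\omega_{\mu_0}$, $\Out(B_m)$ is finite and not contained in }B_R\}.
\end{equation}
By the choice of $m$ we also have
\begin{equation}\label{e2}
\pp\{K\subset B_R\}\le\eta_0+
\pp\{\text{a particle based in $B_R$ visits a site with }\|x\|>n\}.
\end{equation}
Now add the particles of $\omega_\mu\setminus\omega_{\mu_0}$. Given $K$, the
events that one of them jumps from $K$ to $y$ at its first step are independent
for different $y$, and have probability at least $c\sum_{x\in K}Q(y-x)$. So the
conditional probability that no marked site of $\Omega'$ is reached in this way
is at most $e^{-c\pi W}$.

Choose $M$ with $e^{-c\pi M}<\eta_0$, then $R$ so that \eqref{e1} is less than
$\eta_0$, and then $n$ so that \eqref{e2} is less than $2\eta_0$. None of these
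choices depends on $A$. With probability greater than $1-\eta^{j_*}$ there is
then a chain within $\Omega$ from $B_m$ to a marked site of $\Omega'$. In that
case $E(A/n,v)$ occurs for some $v$ in the net. By Harris' inequality the
product over the net of the probabilities $\pp\{E(A/n,v)^c\}$ is less than
$\eta^{j_*}$. This proves \eqref{cover}.

We now choose $A$. An occurrence of $E(A/n,v)$ involves finitely many strict
inequalities, so by Fatou's lemma the sets
$$G_v=\{A\in\kD:\pp\{E(A/n,v)\}>1-\eta\}$$
are open in $\kD$. They cover $\kD$. Take a finite subcover $(G_{v_i})$ and a
subordinate continuous partition of unity $(\varphi_i)$, and define
$$\Gamma(A)=\sum_i\varphi_i(A)\,v_iv_i^{\mathsf T}\in\kD .$$
Suppose that $\varphi_i(A)>0$, and that $w$ is a unit vector in the kernel of
$A$. The event $E(A/n,v_i)$ is not empty, so $v_i$ is within distance $\kappa$
of the range of $A$, and $|\langle v_i,w\rangle|\le\kappa$. Therefore
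\begin{equation}\label{kernel}
\langle w,\Gamma(A)w\rangle\le\frac1{4d}\quad
\text{for all unit vectors }w\in\ker A .
\end{equation}
Let $\Pi$ be the nearest point projection onto $\kD$ for the scalar product
$\tr(AA')$. By Brouwer's theorem there is $A\in\kD$ with
$A=\Pi(A-\Gamma(A))$. This means that $\tr(\Gamma(A)A')\ge\tr(\Gamma(A)A)$ for
all $A'\in\kD$. Thus $\tr(\Gamma(A)A)$ is the smallest eigenvalue of
$\Gamma(A)$, and the range of $A$ lies in the corresponding eigenspace.

If $A$ were singular, this eigenvalue would be at most $1/(4d)$ by
\eqref{kernel}. In an orthonormal basis made of vectors of the kernel and of
the range of $A$, we would then find $\tr\Gamma(A)\le1/4$, which is absurd. So
$A$ is invertible and $\Gamma(A)=\mathrm{Id}/d$, which is John's isotropy
condition:
$$\sum_i\varphi_i(A)\langle w,v_i\rangle^2=\|w\|^2/d\quad\text{for all }w.$$
Take $\Phi=A/n$ and $V=\{\pm v_i:\varphi_i(A)>0\}$. Then \eqref{span} holds.
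So does \eqref{likely}, because the model is invariant under $x\mapsto-x$.
\end{proof}

\subsection{Connecting large sets}

\begin{prop}\label{sets}
Let $\mu>\lambda_c$. There are $s\ge1$ and $C$ such that the following holds
for all $n,k\ge1$ and all $S,T\subset B_n$ with at least $k$ sites each. With
probability at least $1-\psi(k)$, $\omega_\mu^s$ contains a chain from $S$ to
$T$ within $B_{Cn}$.
\end{prop}

\begin{proof}
We explore a renormalized lattice $\Z^d$, in which $a$ stands for the sites $x$
with $\Phi x$ close to $a$. Put $r_0=4\sqrt d$ and $j_0=\lceil2r_0+1\rceil$.
For a nearest neighbour edge $e$ of this lattice, let $Z_e$ be the set of sites
$x$ such that $\Phi x$ is within Euclidean distance $r_0+3$ of an endpoint of
$e$. Whatever $\Phi$ is, each site belongs to at most $j_1=j_1(d)$ of these
sets.

The parameters are chosen in the following order. Fix
$\mu_1\in(\lambda_c,\mu)$, then $\delta\in(0,\mu_1]$ with
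$\mu_1+(2j_0j_1+2)\delta\le\mu$, and then $\eta$ with
$\eta^{\delta/\mu_1}\le1/(4j_0)$. Proposition \ref{criterion}, applied to
$\mu_1$ and $\eta$, gives $m$. Say that a Poisson process of density $\delta$
\emph{marks} $x$ if its particles based at $x$ and of radius at most $m$ cover
$x+B_m$. Sites are marked independently, with some probability $\pi>0$, and the
proposition now gives $\Phi$ and $V$. Finally take $s\ge m$ so large that
\eqref{likely} remains true for $\omega_{\mu_1}^s$, and that $B_s$ contains all
sites with $\|\Phi x\|\le2r_0$. From now on all particles have radius at most
$s$.

By the choice of $\delta$, we can find inside $\omega_\mu^s$ the following
independent Poisson processes: a main layer of density $\mu_1$; an initial and
a final layer, of density $\delta$; and for each edge $e$, $2j_0$ spare layers
of density $\delta$, made of particles based in $Z_e$. The main layer will be
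inspected site by site, and only at sites already reached from $S$. Call $z$ a
\emph{seed} if all of $z+B_m$ has been reached.

We first describe a \emph{move} from a seed $z$ in a direction $v\in V$. It
uses two new spare layers, both defined on $Z=\{x:\|\Phi(x-z)\|<2\}$. Let $K$
be the union of $z+B_m$ and of the set of sites at which the main layer has
been inspected. Explore all chains from $K$ within $Z$, using the first spare
layer on $K$ and the main layer off $K$. The move succeeds if one of them ends
at a site $y$ which is marked by the second spare layer and satisfies
$\|\Phi(y-z)-v\|<\kappa$. Such a $y$ lies in $Z$ and is a new seed. Given the
past, the main layer off $K$ is still Poisson. By Lemma \ref{sprinkle},
Jensen's inequality for the marks, and \eqref{likely}, the conditional
probability of failure is at most $\eta^{\delta/\mu_1}\le1/(4j_0)$.

Next we steer. Let $e=\{a,b\}$ be an edge and $z$ a seed with
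$\|\Phi z-a\|\le r_0$. Then $w=b-\Phi z$ has norm at most $r_0+1$. As long as
$\|w\|>r_0$, make a move in a direction $v$ with
$\langle w,v\rangle\ge\|w\|/\sqrt d$, and replace $z$ by the new seed. After a
successful move the new vector $w'$ satisfies
$$\|w'\|^2\le\|w\|^2-2\Big(\frac1{\sqrt d}-\kappa\Big)\|w\|+(1+\kappa)^2
\le\|w\|^2-1 .$$
So at most $j_0$ moves are needed, and they can be made with the spare layers
of $e$. With conditional probability at least $3/4$ they all succeed, and they
produce a seed with $\|\Phi z-b\|\le r_0$. We call this a successful test of
$e$.

Let $a(x)$ be a point of $\Z^d$ nearest to $\Phi x$. Since $\Phi$ is
invertible, the fibres of this map have bounded size. At the start, declare
$a(x)$ occupied, with seed $x$, for each $x\in S$ marked by the initial layer.
Then, as long as some untested edge of $B_{n'}$ joins an occupied site to an
unoccupied one, test it, and occupy the second site in case of success. Each
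edge is tested at most once. Hence the tests can be coupled with a bond
percolation of parameter $3/4$, independent of the initial layer, so that every
site connected in $B_{n'}$ to an initially occupied site becomes occupied.

Take for $n'$ a large multiple of $n$, and note that $k\le(2n+1)^d$. By
\eqref{conc}, \eqref{P1} and \eqref{P2}, the following hold outside an event of
probability $\psi(k)$: at least $ck$ sites are initially occupied, one of them
is in $\kC$, and at least $ck$ sites of $a(T)$ are connected to it in $B_{n'}$.
There are then at least $ck$ sites $y\in T$ having a seed $z$ with
$\|\Phi(y-z)\|\le2r_0$. For each of them, either $y=z$, or with probability at
least $c$ the final layer contains a particle whose first step is from $z$ to
$y$. These last events are independent. So $T$ is reached with probability
$1-\psi(k)$, and all the particles used are based in $B_{Cn}$.
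\end{proof}

For the rest of the section, fix $\lambda_c<\mu<\mu'<\lambda$, and fix any $s$
for which Proposition \ref{sets} holds at density $\mu$. Every larger $s$ would
do. Write $\omega=\omega_\mu^s$ and $\omega'=\omega_{\mu'}^s$. By sending one
of the two sets to infinity in the proposition, we see that in $\omega$,
\begin{equation}\label{inf}
\pp\{\Out(S)\text{ is finite}\}+\pp\{\In(S)\text{ is finite}\}\le\psi(|S|)
\quad\text{for finite }S.
\end{equation}
In particular $\Out(0)$ and $\In(0)$ are each infinite in $\omega$ with
positive probability. Define
$$O_n=\{x:|\Out(x)|\ge n^{1/4}\text{ in }\omega\},\qquad
I_n=\{x:|\In(x)|\ge n^{1/4}\text{ in }\omega\}.$$
The pair $(I_n,O_n)$ has range of dependence $O(n^{1/4})$. By Harris'
inequality, $\pp\{0\in I_n\cap O_n\}\ge2\rho_0$ for some $\rho_0>0$ which does
not depend on $n$. So by \eqref{conc}, for any cube $\Lambda$ of side at least
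$n$,
\begin{equation}\label{dense}
\pp\{|I_n\cap O_n\cap\Lambda|<\rho_0|\Lambda|\}\le\psi(n).
\end{equation}

\begin{lem}\label{unique}
There is $C$ such that the following event $U_n$ has probability at least
$1-\psi(n)$. For all $x,y\in B_n$ with $|\Out(x)|\ge n^{1/5}$ and
$|\In(y)|\ge n^{1/5}$ in $\omega$, the process $\omega'$ contains a chain from
$x$ to $y$ within $B_{Cn}$. The same is true with $(\omega',\omega_\lambda^s)$
in place of $(\omega,\omega')$.
\end{lem}

\begin{proof}
Fix $x$ and $y$. Let $Z$ be the box which Proposition \ref{sets} associates
with subsets of $B_{2sn}$. In $\omega$, let $S$ be the set of sites reached
from $x$ within $Z$, and $T$ the set of sites from which $y$ is reached within
$Z$. Arrows have length at most $s$. So, under the assumptions on $x$ and $y$,
each of $S$ and $T$ has at least $n^{1/5}$ sites in $B_{2sn}$.

The event $\{S=S_0,T=T_0\}$ is determined by the particles of $\omega$ which
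are based in $S_0$ or meet $T_0$. Conditionally on it, $\omega'$ therefore
contains a Poisson process which has density $\mu'-\mu$ on these particles and
density $\mu$ on the others. Apply Lemma \ref{sprinkle} twice, with
$\sigma=\min(1,(\mu'-\mu)/\mu)$. The conditional probability that $\omega'$ has
no chain from $S_0$ to $T_0$ within $Z$ is at most $\psi(n^{1/5})^{\sigma^2}$.
Such a chain extends to a chain from $x$ to $y$, and it remains to sum over $x$
and $y$. The proof for $(\omega',\omega_\lambda^s)$ is identical.
\end{proof}

Note that a self-avoiding chain within $B_{Cn}$ has $O(n^d)$ arrows.

For a large integer $n_*$, call $u\in\Z^d$ \emph{good} if the translate of
$U_{2n_*}$ by $n_*u$ occurs and $I_{n_*}\cap O_{n_*}$ contains a site
$y_u\in n_*u+B_{n_*}$. The probability of this tends to $1$ as
$n_*\to\infty$, while the range of dependence stays bounded. By \cite{LSS} we
can fix $n_*$ so that the edges with two good endpoints contain a bond
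percolation of parameter $3/4$. For this percolation,
\begin{equation}\label{block}
\begin{split}
&\text{if $\{u,v\}$ is open, then $\omega'$ contains chains}\\
&\text{from $y_u$ to $y_v$ and from $y_v$ to $y_u$ within }n_*u+B_{Cn_*}.
\end{split}
\end{equation}

\begin{lem}\label{enter}
Almost surely, if $\Out(0)$ is infinite in $\omega_\lambda$, then it contains a
site $z$ such that $\Out(z)$ is infinite in $\omega'$. The same holds with
$\In$ in place of $\Out$.
\end{lem}

\begin{proof}
Let $H$ be one of the half-spaces $\{\pm x_i\ge0\}$. We use \eqref{block} and
percolation in a half-plane lying deep inside $H$. They show that some site
$z\in H$ has, with positive probability, infinite sets $\Out(z)$ and $\In(z)$
when only the particles of $\omega'$ contained in $H$ are used. By Harris'
inequality we may also require arrows from $0$ to $z$ and from $z$ to $0$,
carried by particles of $\omega_\lambda$ contained in $H$. The resulting event
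has probability at least $c>0$.

Let $E$ be the event that $\Out(0)$ contains a site as in the statement. Let
$\kF_n$ be generated by the particles of $\omega'$ and $\omega_\lambda$ based
in $B_n$. On the event $\{\Out(0)\not\subset B_n\}$, which is in $\kF_n$, we
can choose an $\kF_n$-measurable site $x\in\Out(0)\setminus B_n$. One of the
half-spaces $x+H$ does not meet $B_n$, and the particles contained in it are
independent of $\kF_n$. So $\pp\{E\mid\kF_n\}\ge c$ for all $n$ on the event
that $\Out(0)$ is infinite, and L\'evy's zero-one law concludes. For $\In$, let
$\kF_n$ be generated instead by the particles which meet $B_n$.
\end{proof}

\subsection{Activation times}

\begin{theo}\label{main}
Let $d\ge2$, $\alpha>0$ and $\lambda>\lambda_c$. Then $\pin>0$, and there are
$C$ and $b<1$ with the following property. For $\ep>0$ put
$$t(L)=\begin{cases}(\log L)^{\Delta+\ep}&\text{if }\alpha<d,\\
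L^b&\text{if }\alpha=d,\\ CL&\text{if }\alpha>d.\end{cases}$$
Consider the event that $\Out(0)$ and $\In(x)$ are infinite, but no chain of at
most $t(|x|)$ arrows goes from $0$ to $x$ within $B_{C|x|}$. Its probability
tends to $0$ as $|x|\to\infty$. Consequently
$$\liminf_{|x|\to\infty}\pp\{\tau(x)<\infty\}\ge\pout\pin
\quad\text{and}\quad
\lim_{|x|\to\infty}\pp\{\tau(x)\le\ell\,t(|x|)\mid\tau(x)<\infty\}=1 .$$
\end{theo}

\begin{proof}
That $\pin>0$ follows from \eqref{inf}. The last two assertions follow from the
main one. Indeed, $\Out(0)$ and $\In(x)$ are both infinite with probability at
least $\pout\pin$, and the probability that one of them is finite while
$x\in\Out(0)$ tends to $0$.

For the main assertion we shall find $n=n(x)\to\infty$, with
$n^d=O(t(|x|))$, such that with probability tending to one
\begin{equation}\label{middle}
\begin{split}
&\text{there are $y\in B_n$ and $y'\in x+B_n$ with
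$|\In(y)|,|\Out(y')|\ge n^{1/5}$ in $\omega'$,}\\
&\text{and a chain of $O(t(|x|))$ arrows from $y$ to $y'$ within }B_{C|x|}.
\end{split}
\end{equation}
This is enough. By Lemma \ref{enter}, if $\Out(0)$ is infinite then, outside an
event of probability $o(1)$, a chain within $B_n$ leads from $0$ to some
$z\in B_n$ for which $\Out(z)$ is infinite in $\omega'$. The second part of
Lemma \ref{unique} joins $z$ to $y$. In the same way $y'$ is joined to $x$.
These pieces have $O(n^d)$ arrows, and constant factors are absorbed by
changing $\ep$, $b$ or $C$.

\smallskip\noindent\emph{The case $\alpha>d$.}
Take $n=\lfloor\log|x|\rfloor$ and use the percolation in \eqref{block}. With
probability tending to one, $\kC$ contains sites $u,u'$ with $y_u\in B_n$ and
$y_{u'}\in x+B_n$, and by \eqref{P2} they are joined by an open path of length
$O(|x|)$. By \eqref{block}, $\In(y_u)$ and $\Out(y_{u'})$ are infinite in
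$\omega'$, and \eqref{middle} holds.

\smallskip\noindent\emph{The case $\alpha=d$.}
Take $n=\lfloor|x|^\ep\rfloor$, with $\ep$ small, and put
$\Lambda_u=nu+\{0,\dots,n-1\}^d$. We consider the indices $u$ with
$|u|\le|x|/n+1$. With probability tending to one, for all of them the translate
of $U_{2n}$ by $nu$ occurs and $|I_n\cap O_n\cap\Lambda_u|\ge\rho_0n^d$. We
condition on such a pair $(\omega,\omega')$.

Draw a directed edge from $u$ to $v$ if $|u-v|=1$. If $|u-v|\ge2$, draw it when
some particle of $\omega_\lambda$ has $\gamma_0\in I_n\cap\Lambda_u$ and
$\gamma_1\in O_n\cap\Lambda_v$. These particles have radius greater than $s$,
so the conditioning does not affect them. By \eqref{Q}, the edges are present
independently with probability at least $1-e^{-\beta'J(u-v)}$, where $\beta'>0$
depends neither on $x$ nor on $\ep$. If there is an edge from $u$ to $v$, then
the event $U_{2n}$ provides a chain of $O(n^d)$ arrows from any site of
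$O_n\cap\Lambda_u$ to some site of $O_n\cap\Lambda_v$.

By B\"aumler's theorem, with probability tending to one, a directed path of at
most $|x|^{\theta(\beta')}$ edges leads from $0$ to the index of the cube
containing $x$. Start from any $y\in I_n\cap O_n\cap\Lambda_0$. We obtain
\eqref{middle} with $O(|x|^{\theta(\beta')+d\ep})$ arrows, and
$\theta(\beta')+d\ep<1$ when $\ep$ is small.

\smallskip\noindent\emph{The case $\alpha<d$.}
We use a hierarchy of cubes, as in \cite{Be} and \cite{Bi}. Fix $g$ with
$1<g<2d/(d+\alpha)$. Let $j=\lfloor\log\log|x|\rfloor$ and $n=n_0=2C_1j+1$.
Here $C_1\ge2$ is an integer so large that $U_j$ and $I_j\cap O_j\cap B_j$
depend only on the particles based in $B_{C_1j}$. Define
$$n_{k+1}=n_k\min\big(\lfloor n_k^{g-1}\rfloor,\lceil2|x|/n_k\rceil\big)$$
until the first index $k_*$ with $n_{k_*}\ge2|x|$. Then $n_{k_*}\le4|x|$ and
$k_*\le\log\log|x|/\log g+C$. Take a cube of side $n_{k_*}$ which contains $0$
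and $x$, and divide it successively into cubes of side $n_k$, called $k$-cubes.

The \emph{hub} of a $0$-cube with centre $z$ is $I_j\cap O_j\cap(z+B_j)$. The
cube is \emph{regular} if its hub has at least $\rho_0j^d$ sites and the
translate of $U_j$ by $z$ occurs. The hub of a $(k+1)$-cube is the union of the
hubs of its regular $k$-cubes. It is regular if two conditions hold. First, the
fraction of its $k$-cubes which are not regular is at most $2^{-k-2}$. Second,
for each ordered pair of distinct regular $k$-cubes in it, some particle of
$\omega_\lambda$ makes its first step from the hub of the first to the hub of
the second. By induction, the hub of a regular $k$-cube has at least $cn_k^d$
sites, and any of its sites is joined to any other by a chain of fewer than
$2^k(n_0^d+1)$ arrows within the cube.

Let $p_k$ be the probability that a $k$-cube is not regular. Then $p_0\to0$ by
\eqref{dense} and Lemma \ref{unique}. Distinct $k$-cubes are regular
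independently. The particles in the second condition have radius greater than
$s$, and were not examined at lower levels. Thus, with $M_k=(n_{k+1}/n_k)^d$,
$$p_{k+1}\le\pp\{\mathrm{Bin}(M_k,p_k)>2^{-k-2}M_k\}
+n_{k+1}^{2d}\exp\big(-cn_k^{2d-g(d+\alpha)}\big).$$
If $p_k\le2^{-k-3}$, the first term is at most $\exp(-2\cdot4^{-k-3}M_k)$. For
$k+1<k_*$ we have $M_k=\lfloor n_k^{g-1}\rfloor^d$, and $n_k$ grows doubly
exponentially from $n_0$, which tends to infinity. So for any fixed
$\xi\in(0,1/8)$ and large $|x|$, induction gives $p_k\le\xi4^{-k}$ for all
$k<k_*$. At the last level, Markov's inequality bounds the first term by
$2^{k_*+1}p_{k_*-1}$. Hence $\sum_{k\le k_*}p_k\to0$.

So, with probability tending to one, all the cubes of all levels which contain
$0$ or $x$ are regular. Take $y$ and $y'$ in the hubs of the two corresponding
$0$-cubes. Since $j^{1/4}\ge n^{1/5}$ for large $|x|$, we get \eqref{middle}
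with $O\big((\log|x|)^{1/\log_2g}(\log\log|x|)^d\big)$ arrows. It remains to
take $g$ close to $2d/(d+\alpha)$.
\end{proof}

The first conjecture of \cite{AHS} is contained in the following corollary, in
which the factor $2\ell$ can be absorbed in $\ep$, $b$ or $C$.

\begin{cor}\label{torus}
Let $d\ge2$, $\alpha>0$ and $\lambda>\lambda_c$. Consider the model on the
torus of side $L$, with a planted particle whose lifespan tends to infinity
with $L$. There is $\rho>0$ such that, with probability tending to one, at
least $\rho L^d$ sites are activated by time $2\ell\,t(L)$. In continuous time,
the condition $\lambda>\lambda_c$ holds whenever $\ell$ exceeds the critical
lifespan at density $\lambda$.
\end{cor}

\begin{proof}
The box $B_{L/4}$ projects injectively to the torus. So it suffices to argue on
$\Z^d$, with chains within this box which also end in it. By \eqref{inf}, with
probability as close to $1$ as we wish, the planted particle visits before some
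fixed time a site $z$ for which $\Out(z)$ is infinite, and $z$ lies in some
fixed finite set. Let $L'=\lfloor L/(8C)\rfloor$, with $C\ge1$ as in Theorem
\ref{main}. By the ergodic theorem, the proportion of sites $x\in z+B_{L'}$ for
which $\In(x)$ is infinite tends to $\pin$. By Theorem \ref{main} and Markov's
inequality, all but $o(L^d)$ of them are reached from $z$ by a chain of at most
$t(L)$ arrows within $z+B_{L/8}$, with probability tending to one. This proves
the first statement.

For the second one, suppose that the model survives with density $\lambda$ and
lifespan $\ell'<\ell$. Let $N'$ be Poisson with mean $\ell'$. The ratio
$\pp\{N\ge j\}/\pp\{N'\ge j\}$ increases with $j$, and exceeds $1$ for $j=1$.
So there is $\lambda'<\lambda$ such that
$\lambda'\pp\{N\ge j\}\ge\lambda\pp\{N'\ge j\}$ for all $j\ge1$. At each site,
represent the particles by a unit Poisson process on $(0,\infty)$. Let a point
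$u$ make at least $j$ steps when $u\le\lambda'\pp\{N\ge j\}$ in one model, and
when $u\le\lambda\pp\{N'\ge j\}$ in the other. This coupling shows that the
model with parameters $(\lambda',\ell)$ survives. (See \cite{MK} for a
systematic comparison of the two parameters.)
\end{proof}

\section{A growth exponent}
We now turn to the second conjecture. In this section $\alpha=d$ and time is
discrete, so that $\tau(x)$ is within a factor $\ell$ of the length of the
shortest chain from $0$ to $x$. Let $(X_i)$ be a random walk with step law $Q$
started at $0$, independent of the particles.

\begin{theo}\label{crit}
{\rm(a)} For all $d\ge1$ and $\lambda>0$ there are $a>0$ and $C$ such that
$$\pp\{\tau(x)\le t\text{ for some }x\notin B_L\}\le C\,(t^{1/a}/L)^d
\quad\text{for all }t,L\ge1 .$$
{\rm(b)} Assume that $d\ge2$, $\lambda>\lambda_c$, and $\|x\|^{2d}Q(x)\to q$ as
$|x|\to\infty$. Put
$$\beta=\lambda q\,\pin\sum_{j=0}^{\ell-1}
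\pp\big\{\Out(\{X_0,\dots,X_j\})\text{ is infinite}\big\}.$$
Then, conditionally on $\{\tau(x)<\infty\}$, the ratio $\log\tau(x)/\log|x|$
converges in probability to $\theta(\beta)\in(0,1)$ as $|x|\to\infty$.
\end{theo}

The formula for $\beta$ counts the useful long jumps. The particle which makes
the jump must be woken, and the $j$ steps which it has left must start an
infinite epidemic.

We shall use twice the following observation. A particle which goes from $0$ to
$x$ makes a step of length at least $|x|/\ell$ on the way. Given the other
steps and the time of the visit to $x$, this step has only one possible value.
Hence
\begin{equation}\label{hit}
\nu\{\gamma:\gamma_0=0,\ \gamma\text{ visits }x\}\le C|x|^{-2d}
\quad\text{for }x\ne0 .
\end{equation}
We also need two lemmas. The first one is the inequality of van den Berg and
Kesten \cite{BK}, in a form which follows from their splitting argument. All
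our increasing events have finite sets of particles as witnesses.

\begin{lem}\label{BK}
Let $(E_i)$ be finitely many increasing events for a Poisson process of
particles, and let $\kU$ be a family of sets of indices. Let $(E_i')$ be
independent events with $\pp\{E_i'\}\ge\pp\{E_i\}$. Then
$$\pp\{\text{for some $U\in\kU$, the $E_i$, $i\in U$, have disjoint witnesses}\}
\le\pp\Big\{\bigcup_{U\in\kU}\bigcap_{i\in U}E_i'\Big\}.$$
\end{lem}

\begin{proof}
By monotone convergence we may assume that only finitely many particles are
possible. Split them one at a time: the indicator of presence of a split
particle is replaced by independent copies, one for each $E_i$, and the
witnesses need only be disjoint on the particles not yet split. Condition on
everything except the particle being split. If the event holds only thanks to
this particle, then some choice of witnesses uses it for exactly one $i$, and
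after the splitting the presence of the $i$-th copy suffices. So splitting does
not decrease the probability. In the end the $E_i$ are independent.
\end{proof}

\begin{lem}\label{intensity}
Assume that $\|x\|^{2d}Q(x)\to q$, and put $\Lambda_u=nu+\{0,\dots,n-1\}^d$.
For each $n$, let $(I,O)$ be a stationary pair of random subsets of $\Z^d$ with
range of dependence $O(n^{1/4})$, independent of $(X_i)$. Set
$$\beta(I,O)=\lambda q\,\pp\{0\in I\}\sum_{j=0}^{\ell-1}
\pp\{\{X_0,\dots,X_j\}\cap O\ne\emptyset\}.$$
Let $F_{uv}$ be the set of paths which are based in $I\cap\Lambda_u$ and meet
$O\cap\Lambda_v$. Fix $\ep>0$ and $C$. Then, with probability tending to one,
$$|\lambda\nu(F_{uv})-\beta(I,O)J(u-v)|\le\ep J(u-v)$$
for all $u,v\in B_{n^C}$ with $|u-v|\ge2$. The same is true if we keep in
$F_{uv}$ only the paths contained in $\Lambda_u\cup\Lambda_v$.
\end{lem}

\begin{proof}
Put $r=n^{1/4}$. Call a path of $F_{uv}$ simple if, for some $i$, the sites
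$\gamma_0,\dots,\gamma_{i-1}$ lie in $\gamma_0+B_r$ and the sites
$\gamma_i,\dots,\gamma_\ell$ lie in $\gamma_i+B_r$. This $i$ is unique for
large $n$. If a path is not simple, then after removal of any one step the
others have total length greater than $r$. The argument for \eqref{hit}
therefore shows that such paths have measure $o(J(u-v))$, uniformly in $u$ and
$v$.

Sum the simple paths according to $x=\gamma_0$ and $w=\gamma_i$. Those for
which $x$ or $w$ is within distance $r$ of the boundary of $\Lambda_u$ or
$\Lambda_v$ contribute $o(J(u-v))$, and the others are contained in
$\Lambda_u\cup\Lambda_v$. The long step has weight $(q+o(1))\|w-x\|^{-2d}$. So,
for both versions of $F_{uv}$,
$$\nu(F_{uv})=q\sum_{x\in\Lambda_u}\sum_{w\in\Lambda_v}
\frac{1_I(x)\,h(w)}{\|w-x\|^{2d}}+o(J(u-v)),$$
where
$$h(w)=\sum_{j=0}^{\ell-1}
\pp\big\{w+\{X_0,\dots,X_j\}\text{ lies in $w+B_r$ and meets }O\mid O\big\}.$$
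The fields $1_I$ and $h$ are bounded and have range of dependence
$O(n^{1/4})$. Moreover $\lambda q\,\pp\{0\in I\}\,\E h(0)=\beta(I,O)+o(1)$. Cut
each cube into boxes with sides between $\sqrt n$ and $3\sqrt n$. By
\eqref{conc}, with probability tending to one, the averages of the two fields
on all the boxes concerned are uniformly close to their expectations. On the
product of two boxes, $\|w-x\|^{-2d}$ is constant up to a factor $1+o(1)$, and
its sum over $\Lambda_u\times\Lambda_v$ is $(1+o(1))J(u-v)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We may take all chains to be self-avoiding. Their arrows are then carried by
distinct particles.

\smallskip\noindent\emph{Proof of (a).}
We combine a change of scale with a decomposition at a long arrow; the latter
goes back to Trapman \cite{T}. Let $\Lambda_u^r=ru+\{0,\dots,r-1\}^d$, and let
$f_{r,t}(u)$ be the probability that a chain of at most $t$ arrows goes from
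$\Lambda^r_0$ to $\Lambda^r_u$. We shall find $A$ and an integer $M\ge2$ such
that the property
\begin{equation}\label{H}
f_{r,t}(u)\le A(1+|u|)^{-2d}\quad\text{for all }u
\end{equation}
passes from $(r,t)$ to $(R,2t)$, where $R=Mr$. By \eqref{hit}, it holds for
$(1,1)$ if $A$ is large. Until $A$ and $M$ are chosen, the constants $C$ do not
depend on them.

Assume \eqref{H}. Cut a chain in two and use Lemma \ref{BK}. This gives
\begin{equation}\label{H2}
f_{r,2t}(u)\le\sum_wf_{r,t}(w)f_{r,t}(u-w)\le CA^2(1+|u|)^{-2d}.
\end{equation}
So the expected number of sites reached from $\Lambda_0^R$ with at most $2t$
arrows is at most
\begin{equation}\label{vol}
(3R)^d+M^dr^d\sum_{|u|>M}f_{r,2t}(u)\le(3R)^d+CA^2r^d\le CR^d,
\end{equation}
provided that $M^d\ge A^2$. The same bound holds for the sites from which
$\Lambda_0^R$ is reached.

Let $|U|\ge5$ and $h=(|U|-1)R/4$. Consider a chain of at most $2t$ arrows from
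$\Lambda_0^R$ to $\Lambda_U^R$. Suppose first that it visits a site at distance
greater than $h$ from both cubes. Cut it there, and sum over the cubes of side
$r$ which contain its two ends and this site. By Lemma \ref{BK} and \eqref{H2},
this case has probability at most
$$M^{2d}\cdot CA^2(M|U|)^{-2d}\cdot CA^2(M|U|)^{-d}\le CA^4M^{-d}|U|^{-2d}.$$
Otherwise the chain has an arrow of length at least $2h$. Sum over the two ends
of this arrow. By Lemma \ref{BK}, \eqref{hit} and \eqref{vol}, this case has
probability at most $CR^{2d}h^{-2d}\le C|U|^{-2d}$. If $M^d\ge A^4$, we
conclude that $f_{R,2t}(U)\le C(1+|U|)^{-2d}$ for all $U$, the case $|U|<5$
being trivial. So it suffices to choose $A$ large, and then $M$.

Thus \eqref{H} holds for $(r,t)=(M^k,2^k)$ and all $k\ge0$. Summing it over
$u$, we see that a chain of at most $2^k$ arrows leads from $0$ out of $B_L$
with probability at most $C(M^k/L)^d$. This proves (a), with $a=1/\log_2M$.

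\smallskip\noindent\emph{Upper bound in (b).}
Fix $\ep\in(0,\beta)$, small. Almost surely, any finite chain of
$\omega_\lambda$ lies in $\omega_\mu^s$ when $\mu$ is close to $\lambda$ and
$s$ is large. So by Lemma \ref{enter}, as $\mu\uparrow\lambda$ and
$s\uparrow\infty$, the events that $\Out(0)$ or $\In(0)$ is infinite in
$\omega_\mu^s$ increase almost surely to the corresponding events for
$\omega_\lambda$. We can therefore choose $\mu$ and $s$ in Section 2 so that
$\beta(I_n,O_n)\ge\beta-\ep/2$ for all $n$.

Now repeat the proof of the case $\alpha=d$ of Theorem \ref{main} with one
change. For $|u-v|\ge2$, draw an edge from $u$ to $v$ if some particle
contained in $\Lambda_u\cup\Lambda_v$ is based in $I_n\cap\Lambda_u$ and meets
$O_n\cap\Lambda_v$. These edges are still conditionally independent, and by
Lemma \ref{intensity} we can take $\beta'=\beta-\ep$. Hence
$\tau(x)=O(|x|^{\theta(\beta-\ep)+d\ep})$ with conditional probability tending
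to one. Since $\theta$ is continuous, this is the required upper bound.

\smallskip\noindent\emph{Lower bound in (b).}
Fix $\ep>0$, small, and put
$$n=\lfloor|x|^\ep\rfloor,\qquad r=\lfloor n^{1/4}\rfloor,\qquad
k=\lfloor n^{1/10}\rfloor,\qquad t=|x|^{(1-\ep)\theta(\beta+\ep)-\ep}.$$
We know that $\pp\{\tau(x)<\infty\}$ stays bounded away from $0$ and that
$\theta$ is continuous. So it suffices to show that a chain of at most $t$
arrows from $0$ to $x$ exists with probability $o(1)$.

Call a particle, or one of its arrows, \emph{short} if the radius of the
particle is at most $r$, and \emph{long} otherwise. Let $O$ be the set of sites
$z$ from which a chain of short arrows leads out of $z+B_k$. Let $I$ be the set
of sites $z$ which are reached by such a chain from outside $z+B_k$. The pair
$(I,O)$ has range of dependence $O(r)$, and $\beta(I,O)\le\beta+o(1)$ because
$k\to\infty$.

A \emph{bridge} from $z$ to $z'$ is a sequence of $m\ge1$ distinct long
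particles such that the first is based at $z$, each of the others is based
within distance $k$ of a site of the preceding one, and the last visits $z'$.
For $|u-v|\ge2$, let $E_{uv}$ be the event that a bridge goes from
$I\cap\Lambda_u$ to $O\cap\Lambda_v$, where the cubes have side $n$. Let us
check that the bridges with $m\ge2$ are negligible. Put
$$g(z)=\lambda\nu\{\gamma:\gamma\text{ is long},\ \gamma_0=0,\
\gamma\text{ meets }z+B_k\}.$$
By \eqref{tail} and \eqref{hit}, we have $\zeta:=\sum_zg(z)\le C(k/r)^d$, and
$g(z)\le Ck^d|z|^{-2d}$ for $z\ne0$. If $m$ vectors add up to $z$, one of them
has length at least $|z|/m$. So the expected number of bridges with $m\ge2$
from $0$ to $z$ is at most
$$\sum_{m\ge2}g^{*m}(z)\le Ck^d|z|^{-2d}\sum_{m\ge2}m^{2d+1}\zeta^{m-1}
\le C(k^2/r)^d|z|^{-2d},$$
and $k^2/r\to0$. The bridges with $m=1$ are counted by Lemma \ref{intensity}.
Recall that $J(u-v)$ is bounded and of order $|u-v|^{-2d}$. We conclude that,
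for any fixed $C$ and with probability tending to one,
\begin{equation}\label{Euv}
\pp\{E_{uv}\mid\text{short particles}\}\le1-e^{-(\beta+\ep)J(u-v)}
\quad\text{for }u,v\in B_{n^C},\ |u-v|\ge2 .
\end{equation}

Two more events have probability tending to one. By (a), if $C$ is large, no
chain of at most $t$ arrows from $0$ leaves $B_{n^C}$. Also, no long particle
meets $B_k\cup(x+B_k)$, since the expected number of such particles is at most
$2\zeta$. Assume that both events occur, and consider a chain of at most $t$
arrows from $0$ to $x$. Put two consecutive long arrows in the same group if
the second starts within distance $k$ of the end of the first. Each group is a
bridge. The pieces made of short arrows which precede and follow it have their
ends at distance greater than $k$, so it goes from $I$ to $O$.

Short arrows join cubes which are equal or adjacent. Follow the cubes visited
by the chain, counting each bridge as one step, and erase the loops. We obtain
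a path of at most $t$ steps from $0$ to the index $u(x)$ of the cube containing
$x$. For each of its steps $(u,v)$ with $|u-v|\ge2$ the event $E_{uv}$ occurs,
and these events have disjoint witnesses among the long particles.

Apply Lemma \ref{BK} conditionally on the short particles, and use \eqref{Euv}.
The probability of such a path is at most $o(1)$ plus the probability that $0$
and $u(x)$ are at distance at most $t$ in the graph \eqref{LRP} with parameter
$\beta+\ep$. Since $\|u(x)\|$ is of order $|x|^{1-\ep}$, this tends to $0$ by
B\"aumler's theorem.
\end{proof}

We finish by showing that some regularity of $Q$ is needed in (b).

\begin{expl}\label{ex}
Let $\delta_L(a)$ be the average of $\pp\{\tau(x)\le L^a\}$ over $x\in B_L$.
The second conjecture of \cite{AHS} implies, in the supercritical case, that
for some $\theta$,
\begin{equation}\label{single}
\lim_{L\to\infty}\delta_L(a)=0\ \text{ for }a<\theta,\qquad
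\liminf_{L\to\infty}\delta_L(a)>0\ \text{ for }a>\theta .
\end{equation}
(A planted particle of lifespan $\ell$ makes no difference here, because it
only multiplies the law by a square integrable density.) Under the assumptions
of Theorem \ref{crit}(b), \eqref{single} holds with $\theta=\theta(\beta)$, and
the lower limit is at least $\pout\pin$. For every $d\ge2$ and $\ell\ge1$, we
construct a supercritical model satisfying \eqref{Q}, and numbers $a_1<a_2$,
such that
\begin{equation}\label{osc}
\limsup_{L\to\infty}\delta_L(a_1)>0\quad\text{and}\quad
\liminf_{L\to\infty}\delta_L(a_2)=0 .
\end{equation}
This contradicts \eqref{single}.

For an even function $\phi:\Z^d\setminus\{0\}\to\{b_0,b_1\}$, where $b_0<b_1$,
define $\lambda$ and $Q$ by
$$\lambda Q(x)=\phi(x)\|x\|^{-2d},\qquad Q(0)=0 .$$
Take any $b_0$ so large that $1-e^{-b_0/2}\ge3/4$. The first steps between
nearest neighbours then percolate, even at density $\lambda/2$. So all these
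models are supercritical, and satisfy $\pout,\pin\ge p$, where $p>0$ depends
only on $d$. If $\phi=b_0$ outside a finite set, then $\beta\le\ell b_0$. If
$\phi=b_1$ outside a finite set, then $\beta\ge p^2b_1$. Since $\theta$ tends
to $0$ at infinity, we can fix $b_1$, $a_1$ and $a_2$ with
$$\theta(p^2b_1)<a_1<a_2<\theta(\ell b_0).$$

For fixed $L$ and $a$, modifying $\phi$ outside $B_R$ changes $\delta_L(a)$ by
an amount which tends to $0$ as $R\to\infty$, uniformly in the modification.
Indeed, the law of the particles based at one site changes by $O(R^{-d})$ in
total variation. Moreover the expected number of sites activated by time $L^a$
is bounded uniformly in $\phi$, by comparison with a branching process.

Now start from $R_0=0$. At stage $j\ge1$, keep the values already chosen in
$B_{R_{j-1}}$. Outside this box, set $\phi=b_1$ if $j$ is odd and $\phi=b_0$ if
$j$ is even. By Theorem \ref{crit}(b) there is $L_j\ge j$ such that
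$\delta_{L_j}(a_1)>p^2/2$ if $j$ is odd, and $\delta_{L_j}(a_2)<1/j$ if $j$ is
even. Choose an integer $R_j>R_{j-1}$ so large that this inequality survives
any modification of $\phi$ outside $B_{R_j}$. The limiting function $\phi$
satisfies \eqref{osc}.
\end{expl}

\end{document}
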